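\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\begin{document}
\title[Congruences for Steiner systems]{Congruences for Steiner systems and a problem of Erd\H{o}s and Rosenfeld}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Rosenfeld asked whether, for some $k>2$, the $k$-subsets of a $2k$-set can be coloured with $k+1$ colours so that every colour occurs inside every $(k+1)$-subset. This is known to be impossible when $k+1$ is composite and when $k\leq 14$. We prove that it is impossible whenever
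$$
3\nmid\binom{2k}{k},
$$
which decides the further cases $k=28,30,36,40,82,108,112,\ldots$. We also attach a number $\ve(\D)\in\{0,\pm1\}$ to every Steiner system $S(k-1,k,2k)$ with $k>2$, and show that any two such systems on the same points satisfy
$$
|\D\cap\D'|\equiv\binom{2k}{k}+\ve(\D)\ve(\D')\pmod 3.
$$
The problem is not solved in full: the first undecided case is still $k=16$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[v]=\{1,\ldots,v\}$. A $t$-$(v,k,\lambda)$ design is a set of $k$-subsets of $[v]$, called blocks, such that each $t$-subset lies in exactly $\lambda$ blocks. For $\lambda=1$ it is a Steiner system $S(t,k,v)$. Two designs are disjoint if they have no block in common. A large set is a partition of all $k$-subsets of $[v]$ into designs with the same parameters.

Disjoint designs have been studied since the time of Cayley (see \cite{Ca,KM}). Keevash \cite{Ke} proved that, when the other parameters are fixed and $v$ is large, a large set exists as soon as the usual divisibility conditions hold. His theorem says nothing when the blocks contain half of the points. The following question of Erd\H{o}s and Rosenfeld (see \cite{Bl}) belongs to that range.

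\begin{problem}\label{ER}
Is there an integer $k>2$ such that the $k$-subsets of $[2k]$ can be coloured with $k+1$ colours, with all $k+1$ colours occurring among the $k$-subsets of each $(k+1)$-subset?
\end{problem}

Equivalently, one asks whether the Johnson graph $J(2k,k)$ can have chromatic number $k+1$. A $(k+1)$-set has exactly $k+1$ subsets of size $k$, so in such a colouring it contains each colour exactly once. After taking complements, the colour classes therefore form a large set of systems $S(k-1,k,2k)$.

Ma and Tang (see \cite{Bl}) showed that $k+1$ must be prime. Indeed, for $2\leq j\leq k$, the number of blocks of an $S(k-1,k,2k)$ through $k-j$ given points is
\begin{equation}\label{div}
\frac1{k+1}\binom{k+j}{j}=\frac{(k+2)\cdots(k+j)}{j!},
\end{equation}
and this is not an integer if $j$ is a prime factor of $k+1$. The cases $k=4$ and $k=6$ are excluded by the results of Cayley \cite{Ca} and of Kramer and Mesner \cite{KM} that there are at most two pairwise disjoint systems $S(2,3,7)$ and $S(4,5,11)$, respectively. The cases $k=10$ and $k=12$ are excluded by computer proofs that $S(4,5,15)$ and $S(4,5,17)$ do not exist \cite{MH,OP}. To our knowledge, no case with $k+1$ a prime larger than $13$ has been decided.

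Our main result gives a new arithmetic obstruction.

\begin{theorem}\label{main}
Let $k>2$ be an integer whose expansion in base $3$ has no digit $2$. Then the colouring in Problem \ref{ER} does not exist. That is, $J(2k,k)$ has chromatic number at least $k+2$.
\end{theorem}

The values $k<729$ with $k+1$ prime to which Theorem \ref{main} applies are $4,10,12$ and
$$
28,\ 30,\ 36,\ 40,\ 82,\ 108,\ 112,\ 256,\ 270,\ 280,\ 282,\ 336,\ 352.
$$
We stress that this is only a partial answer to Problem \ref{ER}. The cases in which $k+1$ is prime and $k>6$ has a ternary digit $2$, beginning with $k=16,18,22,42$, are left open. Nor do we prove that infinitely many primes $k+1$ are covered.

The obstruction is already visible in the intersections of two systems. For a family $\D$ of $k$-subsets of $[2k]$, define $\ve(\D)\in\{0,\pm1\}$ by
\begin{equation}\label{eps}
\ve(\D)\equiv\sum_{B}(-1)^{|B\cap\{2,4,\ldots,2k\}|}\pmod 3,
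\end{equation}
where $B$ runs over the members of $\D$ that contain exactly one point from each of the pairs $\{1,2\},\ldots,\{2k-1,2k\}$.

\begin{theorem}\label{main2}
Let $k>2$, and let $\D$ and $\D'$ be Steiner systems $S(k-1,k,2k)$ on $[2k]$. Then
\begin{equation}\label{inter}
|\D\cap\D'|\equiv\binom{2k}{k}+\ve(\D)\ve(\D')\pmod 3,
\end{equation}
and $\ve(\sigma\D)=\sgn(\sigma)\ve(\D)$ for every permutation $\sigma$ of $[2k]$. Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $k$ has a ternary digit $2$, then $3$ divides $|\D\cap\D'|$.
\item[(ii)] If $k$ has no ternary digit $2$ and $3\mid k$, then $|\D\cap\D'|\equiv1\pmod 3$. In particular, any two such systems share a block.
\item[(iii)] If $k$ has no ternary digit $2$ and $k\equiv1\pmod 3$, then no three such systems are pairwise disjoint, and every automorphism of $\D$ is an even permutation.
\end{enumerate}
\end{theorem}

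Section 2 proves a congruence for inner products, on which both theorems rest. Theorem \ref{main} is derived from it in Section 3, and Theorem \ref{main2} in Section 4.

\section{An auxiliary result}

We identify a function $g$ from the $k$-subsets of $[v]$ to $\Z$ with the polynomial $\sum_Sg(S)\prod_{i\in S}x_i$. The symmetric group $S_v$ acts by permuting the variables, and it preserves the inner product
$$
\langle g,h\rangle:=\sum_Sg(S)h(S).
$$
Put $\partial:=\sum_{i=1}^v\partial/\partial x_i$, so that
$$
(\partial g)(R)=\sum_{S\supset R}g(S)
$$
for each $(k-1)$-subset $R$. Let $K(v,k)$ be the group of those $g$ with $\partial g=0$. For $v\geq2k$, set
$$
m:=(x_1-x_2)(x_3-x_4)\cdots(x_{2k-1}-x_{2k}),\qquad \delta(g):=\langle g,m\rangle.
$$
Thus $\delta(g)$ is a mixed finite difference of $g$ of order $k$. Note that $\sigma m\in K(v,k)$ for all $\sigma\in S_v$.

\begin{proposition}\label{key}
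For all $g,h\in K(2k,k)$ and $\sigma\in S_{2k}$,
\begin{equation}\label{rankone}
\langle g,h\rangle\equiv(-1)^k\delta(g)\delta(h)\pmod 3
\end{equation}
and
\begin{equation}\label{sign}
\delta(\sigma g)\equiv\sgn(\sigma)\delta(g)\pmod 3.
\end{equation}
\end{proposition}

This is a concrete form of a known fact from representation theory. The group $K(2k,k)$ is the integral Specht module $S^{(k,k)}$, and in characteristic $3$ its simple quotient $D^{(k,k)}$ is the sign representation; see \cite{Ja} for these modules. In the language of \cite{DGG}, the meander matrix has rank one when the loop weight is $1$. Our contribution is the application to designs. We include an elementary proof, divided into three lemmas. The first two are classical (see \cite{GLL}).

\begin{lemma}\label{zero}
If $v<2k$, then $K(v,k)=0$.
\end{lemma}

\begin{proof}
We may assume that $k\leq v$. For a $(k+1)$-subset $T$, put $(Ug)(T)=\sum_{S\subset T}g(S)$. Two distinct $k$-sets contain a common $(k-1)$-set if and only if they lie in a common $(k+1)$-set, and then both of these sets are unique. So the cross terms cancel in the expansion of
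$$
\langle\partial g,\partial g\rangle-\langle Ug,Ug\rangle,
$$
and this difference equals $(2k-v)\langle g,g\rangle$. If $\partial g=0$, the difference is at most $0$. Hence $g=0$.
\end{proof}

\begin{lemma}\label{span}
If $v\geq2k$, then $K(v,k)$ is spanned over $\Z$ by the polynomials $\sigma m$ with $\sigma\in S_v$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. We use induction on $v$, for all $k$ at once. Let $k\geq1$, and write $g\in K(v,k)$ as $g=x_vg_1+g_0$, where $g_0$ and $g_1$ do not involve $x_v$. From
$$
0=\partial g=x_v\,\partial g_1+g_1+\partial g_0
$$
we see that $g_1\in K(v-1,k-1)$. By induction, $g_1=\sum_\alpha c_\alpha m_\alpha$, where $c_\alpha\in\Z$ and each $m_\alpha$ is a product of $k-1$ differences in disjoint pairs of variables.

Since $2k-2<v-1$, there is an index $u(\alpha)<v$ such that $x_{u(\alpha)}$ does not occur in $m_\alpha$. Each product $(x_v-x_{u(\alpha)})m_\alpha$ has the form $\sigma m$, and
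$$
g-\sum_\alpha c_\alpha(x_v-x_{u(\alpha)})m_\alpha\in K(v-1,k).
$$
If $v=2k$, this remainder vanishes by Lemma \ref{zero}. If $v>2k$, the induction hypothesis applies to it.
\end{proof}

\begin{lemma}\label{gram}
Let $v=2k$. For all $\sigma,\tau\in S_{2k}$,
\begin{equation}\label{grame}
\langle\sigma m,\tau m\rangle\equiv(-1)^k\sgn(\sigma)\sgn(\tau)\pmod 3.
\end{equation}
\end{lemma}

\begin{proof}
Regard $\sigma$ as the list of ordered pairs $(\sigma(2i-1),\sigma(2i))$ for $1\leq i\leq k$. Rearranging the list changes neither $\sigma m$ nor $\sgn(\sigma)$, while reversing one pair changes the sign of both. The same holds for $\tau$. We may therefore order and orient the pairs as we please.

The pairs of $\sigma$ and of $\tau$ are two perfect matchings of $[2k]$. Their union consists of $c$ alternating cycles, of lengths $2r_1,\ldots,2r_c$ say, where a common pair counts as a cycle of length $2$. We have $r_1+\cdots+r_c=k$. Label a cycle of length $2r$ as $a_1,b_1,\ldots,a_r,b_r$, with indices taken modulo $r$, and arrange that the pair $(a_i,b_i)$ of $\sigma$ and the pair $(a_{i+1},b_i)$ of $\tau$ occupy the same position in their lists. Then $\tau\sigma^{-1}$ fixes every $b_i$ and permutes $a_1,\ldots,a_r$ cyclically. It follows that
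\begin{equation}\label{cyc}
\sgn(\sigma)\sgn(\tau)=\prod_{j=1}^c(-1)^{r_j-1}=(-1)^{k-c}.
\end{equation}

Different cycles involve different variables, so $\langle\sigma m,\tau m\rangle$ is the product over the cycles of
$$
\bigg\langle\prod_{i=1}^r(x_{a_i}-x_{b_i}),\ \prod_{i=1}^r(x_{a_{i+1}}-x_{b_i})\bigg\rangle.
$$
A monomial that occurs in both products contains exactly one end of each edge of the cycle. It is thus $x_{a_1}\cdots x_{a_r}$, with coefficient $1$ in both, or $x_{b_1}\cdots x_{b_r}$, with coefficient $(-1)^r$ in both. Each cycle therefore contributes the factor $2$, and
$$
\langle\sigma m,\tau m\rangle=2^c\equiv(-1)^c\pmod 3.
$$
Comparison with (\ref{cyc}) gives (\ref{grame}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both sides of (\ref{rankone}) are bilinear in $(g,h)$, and both sides of (\ref{sign}) are linear in $g$. By Lemma \ref{span}, it is enough to take $g=\rho m$ and $h=\tau m$ with $\rho,\tau\in S_{2k}$. Lemma \ref{gram} gives
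$$
\delta(\rho m)=\langle\rho m,m\rangle\equiv(-1)^k\sgn(\rho)\pmod 3
$$
for every $\rho$, which implies (\ref{sign}). It also shows that
$$
\delta(g)\delta(h)\equiv\sgn(\rho)\sgn(\tau)\pmod 3,
$$
so (\ref{rankone}) is just (\ref{grame}).
\end{proof}

\section{Proof of Theorem \ref{main}}

We first recall the residue of the central binomial coefficient:
\begin{equation}\label{lucas}
\binom{2k}{k}\equiv
\begin{cases}
(-1)^k\pmod 3,&\text{if $k$ has no ternary digit $2$},\\
0\pmod 3,&\text{otherwise}.
\end{cases}
\end{equation}
If $k$ has a digit $2$, then the addition $k+k$ has a carry in base $3$, and Kummer's theorem applies. If not, let $s$ be the number of digits equal to $1$. Then $s\equiv k\pmod 2$, and Lucas' theorem gives $\binom{2k}{k}\equiv2^s\equiv(-1)^k\pmod 3$.

We shall prove the following more general statement.

\medskip
\noindent{\it If $k$ has no ternary digit $2$, then the $k$-subsets of $[2k]$ cannot be partitioned into $N\geq4$ designs with the same parameters $(k-1)$-$(2k,k,\lambda)$.}
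\medskip

Suppose that such a partition exists. Each design in it has
$$
b=\frac1N\binom{2k}{k}
$$
blocks, and $3\nmid b$ by (\ref{lucas}). Let $f_1,f_2,f_3,f_4$ be the indicator functions of four of the designs, and put
$$
g=f_1-f_2,\qquad h=f_3-f_4.
$$
Each $\partial f_i$ is the constant function $\lambda$, so $g,h\in K(2k,k)$. Since the designs are pairwise disjoint,
$$
\langle g,g\rangle=\langle h,h\rangle=2b,\qquad\langle g,h\rangle=0.
$$
Now (\ref{rankone}) yields
$$
4b^2=\langle g,g\rangle\langle h,h\rangle\equiv\delta(g)^2\delta(h)^2\equiv\langle g,h\rangle^2=0\pmod 3.
$$
This contradicts $3\nmid b$ and proves the statement.

As explained in Section 1, a colouring as in Problem \ref{ER} gives such a partition with $\lambda=1$ and $N=k+1\geq4$. Theorem \ref{main} follows.\qed

\section{Proof of Theorem \ref{main2}}

By (\ref{div}), the number $p=k+1$ is prime, and $p\geq5$ because $k>2$. Hence $k$ is even and $p^2\equiv1\pmod 3$. Each of the systems has
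$$
b=\frac1p\binom{2k}{k}
$$
blocks. Let $f$ and $f'$ be the indicator functions of $\D$ and $\D'$, and let $\mathbf 1$ be the constant function $1$ on the $k$-subsets. Every $(k-1)$-subset of $[2k]$ lies in exactly $p$ subsets of size $k$. Therefore
$$
g=pf-\mathbf 1\qquad\text{and}\qquad g'=pf'-\mathbf 1
$$
belong to $K(2k,k)$, and
\begin{equation}\label{gg}
\langle g,g'\rangle=p^2|\D\cap\D'|-2pb+\binom{2k}{k}\equiv|\D\cap\D'|-\binom{2k}{k}\pmod 3.
\end{equation}

The sum in (\ref{eps}) is exactly $\delta(f)$, and $\delta(\mathbf 1)=0$. So
\begin{equation}\label{dg}
\delta(g)\equiv p\,\ve(\D)\pmod 3,\qquad\delta(g')\equiv p\,\ve(\D')\pmod 3.
\end{equation}
Inserting (\ref{gg}) and (\ref{dg}) in (\ref{rankone}) proves (\ref{inter}). The function attached to the system $\sigma\D$ is $\sigma g$, so (\ref{sign}) and (\ref{dg}) give $\ve(\sigma\D)=\sgn(\sigma)\ve(\D)$.

Taking $\D'=\D$ in (\ref{inter}), we find that every system satisfies
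\begin{equation}\label{epssq}
\ve(\D)^2\equiv b-pb=-kb\pmod 3.
\end{equation}
It remains to examine the three cases.

(i) Here $3$ divides $\binom{2k}{k}$ by (\ref{lucas}), and hence $3\mid b$. So $\ve(\D)=0$ by (\ref{epssq}), and (\ref{inter}) shows that $3$ divides $|\D\cap\D'|$.

(ii) Since $3\mid k$, we again have $\ve(\D)=0$. As $k$ is even, (\ref{lucas}) and (\ref{inter}) give $|\D\cap\D'|\equiv1\pmod 3$.

(iii) Now $3\nmid kb$, so $\ve(\D)=\pm1$ for every system, and (\ref{inter}) becomes
$$
|\D\cap\D'|\equiv1+\ve(\D)\ve(\D')\pmod 3.
$$
Disjoint systems must then have opposite signs. Among any three systems, two have the same sign, and these two share a block. Finally, if $\sigma\D=\D$, then $\sgn(\sigma)\ve(\D)=\ve(\D)\neq0$, so $\sigma$ is even.\qed

\end{document}
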